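\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A short proof for the anti-Ramsey number of\\ edge-disjoint rainbow spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subgraph of an edge-colored graph is \textit{rainbow} if no color is repeated on it. Let $r(n,t)$ be the largest number of colors that can be used on the edges of $K_n$ without creating $t$ edge-disjoint rainbow spanning trees. Lu and Wang completed the determination of $r(n,t)$, confirming a conjecture of Jahanbekam and West. We give a short, self-contained proof of their theorem, based only on exchanging edges of spanning trees. It treats all $n\geq 2t$ at once, and it also yields the formula of Lu, Meier and Wang for an arbitrary host multigraph.
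\end{abstract}

\section{Introduction}

A subgraph of an edge-colored graph is \textit{rainbow} if its edges have pairwise distinct colors. Anti-Ramsey theory, begun by Erd\H{o}s, Simonovits and S\'os \cite{ESS}, studies how many colors are needed to force a rainbow subgraph of a prescribed kind. Here the subgraph is a family of spanning trees: $r(n,t)$ denotes the largest number of colors that can be used on the edges of $K_n$ without creating $t$ edge-disjoint rainbow spanning trees.

The case $t=1$ was solved by Bialostocki and Voxman \cite{BV}, and the case $t=2$, $n\geq 6$ by Akbari and Alipour \cite{AA}. Jahanbekam and West \cite{JW} found $r(n,t)$ for $n=2t$ and for $n>2t+\sqrt{6t-23/4}+5/2$, and conjectured that their formula for the second range is valid for all $n\geq 2t+2\geq 6$. Lu and Wang \cite{LW} proved the conjecture and settled the case $n=2t+1$, arriving at the following statement.

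\begin{theorem}[\cite{LW}]\label{main}
For every positive integer $t$,
$$r(n,t)=\begin{cases}
\binom{n-2}{2}+t & \textrm{ for } n\geq 2t+2,\\
\binom{n-1}{2} & \textrm{ for } n=2t+1,\\
\binom{n}{2}-t & \textrm{ for } n=2t.
\end{cases}$$
\end{theorem}

\begin{remark}\label{trivial}
Every coloring of $K_2$ has a rainbow spanning tree, so the value $r(2,1)=0$ is read with the convention $\max\emptyset=0$. In all other cases of Theorem \ref{main} we have $n\geq 3$.
\end{remark}

The proof in \cite{LW} rests on a criterion for extending rainbow forests to rainbow spanning trees, which generalizes the tree packing theorem of Nash-Williams \cite{Nash} and Tutte \cite{Tutte}. It handles $n=2t+1$, $n=2t+2$ and $n\geq 2t+3$ separately, each by a case analysis. Lu, Meier and Wang \cite{LMW} later found a shorter argument that works in every host multigraph, and theirs is the work closest to this paper. They still rely on the extension criterion, which they verify through a greedy construction of forests and an inclusion-exclusion count of colors, and they need an additional argument for partitions into two parts. Lu and Meier \cite{LM} carried that proof over to matroids, deriving the criterion from the matroid union and matroid intersection theorems.

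The proof given here uses no extension criterion, and it quotes no theorem on tree packing or matroids. Instead of growing rainbow forests into spanning trees, we start from spanning trees and exchange edges until they are rainbow. There are two tools, each proved in a few lines.

\begin{theorem}\label{exchange}
Let $T_1,\ldots,T_t$ be edge-disjoint spanning trees of an edge-colored multigraph on $n$ vertices. If more than $t(n-2)$ colors appear on these trees, then their union can be decomposed into $t$ rainbow spanning trees.
\end{theorem}

The second tool does not involve colors. With $t$ fixed, a \textit{packing} of a multigraph $H$ is a $t$-tuple of edge-disjoint spanning trees of $H$. A packing \textit{omits} the edges of $H$ that lie in none of its trees. Given a partition $P$ of $V(H)$ into $|P|$ nonempty parts, an edge is \textit{crossing} if its ends are in different parts.

\begin{theorem}\label{tight}
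For every packing $(T_1,\ldots,T_t)$ of a multigraph $H$, there is a partition $P$ of $V(H)$ such that
\begin{enumerate}[(i)]
\item each non-crossing edge of $H$ is omitted by some packing of $H$;
\item each $T_i$ has exactly $|P|-1$ crossing edges, and $H$ has no other crossing edges.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement of Theorem \ref{exchange} is a special case of the main result of \cite{LMW}. The idea of deleting edges of repeated colors until some partition $P$ has only $t(|P|-1)$ crossing edges is also from \cite{LMW}. Theorem \ref{tight} is proved by the standard edge-replacement argument behind matroid partition \cite{Edmonds} and the tree packing theorem (see \cite[Section 2.4]{Diestel}). What this paper adds is the direct induction for Theorem \ref{exchange}, and the observation that two edges of equal color in one tree force $|P|\geq 3$. The former replaces the extension criterion together with the construction of forests, and the latter removes the need to discuss partitions into two parts.
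\end{remark}

\noindent{\bf Organization:} Section \ref{sec:tools} proves the two tools, and Section \ref{sec:main} deduces Theorem \ref{main}. Multigraphs are finite and loopless, and a spanning subgraph is identified with its edge set.

\section{Proofs of Theorems \ref{exchange} and \ref{tight}}\label{sec:tools}

\subsection{Proof of Theorem \ref{exchange}}

Let $T$ and $T'$ be edge-disjoint spanning trees and let $e\in T$. The path in $T'$ between the ends of $e$ has an edge $f$ joining the two components of $T-e$. Then $T-e+f$ and $T'-f+e$ are edge-disjoint spanning trees with the same union as before. We call this operation \textit{swapping $e$ into $T'$}. (It is the graphic case of Brualdi's symmetric exchange \cite{Brualdi}.)

\begin{proof}[Proof of Theorem \ref{exchange}]
We use induction on $t$. By the pigeonhole principle, some tree, say $T_t$, has more than $n-2$ colors and is therefore rainbow. If all the trees are rainbow, in particular if $t=1$, we are done. So suppose that $T_1$ has two edges $e,e'$ of the same color $x$. If $x$ does not appear on $T_t$, swap $e$ into $T_t$; the tree $T_t$ stays rainbow, and $e'$ stays in $T_1$.

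Now $x$ appears on both $T_1$ and $T_t$, so at most $n-2$ colors appear only on $T_t$. Hence more than $(t-1)(n-2)$ colors appear on $T_1,\ldots,T_{t-1}$. By induction their union decomposes into $t-1$ rainbow spanning trees, and $T_t$ completes the decomposition.
\end{proof}

\subsection{Proof of Theorem \ref{tight}}

\begin{proof}[Proof of Theorem \ref{tight}]
A \textit{move} turns a packing $(S_1,\ldots,S_t)$ of $H$ into another one by replacing some $S_i$ with $S_i+e-f$, where $e$ is an omitted edge and $f\neq e$ lies on the unique cycle $C$ of $S_i+e$. Call a packing \textit{reachable} if it arises from $(T_1,\ldots,T_t)$ by zero or more moves. Let $D$ be the set of edges omitted by at least one reachable packing, and let $P$ be the partition of $V(H)$ into the components of $D$.

Consider a move from a reachable packing. We have $C\subseteq D$, since $e$ is omitted and any other edge of $C$ could have been chosen as $f$. Thus the move changes $S_i\cap D$ by closing a cycle and then deleting an edge of that cycle, which does not alter the vertex sets of its components. Consequently, for every reachable packing and every $i$, the forests $S_i\cap D$ and $T_i\cap D$ connect the same pairs of vertices.

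Each $e\in D$ is omitted by some reachable packing $(S_1,\ldots,S_t)$. For every $i$, the ends of $e$ are connected in $S_i\cap D$ by the path $C-e$, so they are connected in $T_i\cap D$. Therefore $T_i\cap D$ consists of one spanning tree on each part of $P$. It has $n-|P|$ edges, where $n=|V(H)|$, and the other $|P|-1$ edges of $T_i$ are crossing because $T_i$ has no cycle. All edges outside $T_1,\ldots,T_t$ belong to $D$ and so are non-crossing. This proves (ii). It also shows that every non-crossing edge belongs to $D$, which gives (i).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $G$ be a multigraph on $n\geq 3$ vertices that has a packing. For a partition $P$ of $V(G)$, write $E(P,G)$ for the set of non-crossing edges of $G$. A packing is \textit{rainbow} if each of its trees is rainbow. We prove matching bounds for $G$ and then set $G=K_n$.

\subsection{Lower bound}

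For $K_n$ the lower bound is due to Jahanbekam and West \cite{JW}. We include the construction in the form given in \cite{LMW}.

\begin{proposition}[\cite{JW,LMW}]\label{lower}
For every partition $P$ with $|P|\geq 3$, there is an edge-coloring of $G$ with exactly $|E(P,G)|+t(|P|-2)$ colors and no rainbow packing.
\end{proposition}

\begin{proof}
Every spanning tree has at least $|P|-1$ crossing edges, so $G$ has at least $t(|P|-1)$ of them. Color all but $t(|P|-2)-1$ of the crossing edges red, and give every other edge of $G$ a color of its own. This uses the stated number of colors. A rainbow spanning tree contains at least $|P|-2$ crossing edges that are not red, and there are too few such edges for $t$ disjoint trees.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{upper}
If an edge-coloring of $G$ has no rainbow packing, then it uses at most $|E(P,G)|+t(|P|-2)$ colors for some partition $P$ with $|P|\geq 3$.
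\end{proposition}

\begin{proof}
Among the spanning subgraphs of $G$ that contain a packing and an edge of every color, let $H$ be a minimal one. Take a packing $(T_1,\ldots,T_t)$ of $H$, and let $P$ be the partition given by Theorem \ref{tight}.

Some $T_i$ has two edges of the same color. Deleting either one from $H$ loses no color, so by minimality neither is omitted by any packing of $H$. By (i) both are crossing, and by (ii) we get $|P|-1\geq 2$.

By Theorem \ref{exchange}, the $t(n-1)$ edges of $T_1,\ldots,T_t$ carry at most $t(n-2)$ colors. Each other edge of $H$ contributes at most one more color, so the total number of colors is at most $|E(H)|-t$. By (ii),
\[|E(H)|-t=|E(P,H)|+t(|P|-1)-t\leq |E(P,G)|+t(|P|-2).\qedhere\]
\end{proof}

\begin{remark}
By Propositions \ref{lower} and \ref{upper}, the largest number of colors in an edge-coloring of $G$ with no rainbow packing is $\max_{|P|\geq 3}\{|E(P,G)|+t(|P|-2)\}$. This is the formula of Lu, Meier and Wang \cite{LMW}.
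\end{remark}

\subsection{The complete graph}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n\geq 2t$. By Remark \ref{trivial} we may assume $n\geq 3$. The graph $K_n$ has the following well-known packing by double stars. Choose distinct vertices $a_1,b_1,\ldots,a_t,b_t$, and let the $i$th tree consist of the edge $a_ib_i$, the edges $a_ia_j$, $b_ib_j$ for $j>i$, the edges $a_ib_j$, $b_ia_j$ for $j<i$, and the edges from $a_i$ to the $n-2t$ vertices not chosen. So Propositions \ref{lower} and \ref{upper} apply to $K_n$.

If two parts of a partition $P$ have sizes $p\geq q\geq 2$, then moving a vertex from the second to the first increases $|E(P,K_n)|$. Hence among partitions with $k$ parts, $|E(P,K_n)|$ is largest when $k-1$ parts are singletons, and we obtain
$$r(n,t)=\max_{3\leq k\leq n} g(k),\qquad\textrm{where } g(k)=\binom{n-k+1}{2}+t(k-2).$$
As $g$ is a convex quadratic, the maximum is $g(3)=\binom{n-2}{2}+t$ or $g(n)=t(n-2)$. Moreover,
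$$g(3)-g(n)=\frac{(n-3)(n-2t-2)}{2}.$$
Thus $r(n,t)=\binom{n-2}{2}+t$ for $n\geq 2t+2$. Otherwise $r(n,t)=t(n-2)$, which equals $\binom{n-1}{2}$ for $n=2t+1$ and $\binom{n}{2}-t$ for $n=2t$.
\end{proof}

\end{document}
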